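\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\slim}{s-lim}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\Hil}{\mathbf{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\text{\rm(ac)}}
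\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Scattering theory and operator ideals]{Scattering theory and conjugate functions with values in operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pushnitski and Volberg proved that wave operators exist and are complete if the sandwiched spectral measure has locally bounded variation in a Schatten class. We characterise the symmetrically normed ideals for which this is true, and show that for every other ideal the absolutely continuous spectrum can be destroyed. The union of the good ideals is the Matsaev ideal, which itself misses being good by a triple logarithm.
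\end{abstract}

\maketitle

\section{Introduction}\label{sec.a}

\subsection{Trace class, smooth and Schatten class conditions}

Consider a self-adjoint operator $H_0$ in a Hilbert space $\calH$, with spectral measure $E_{H_0}$, and its perturbation
\begin{equation}
H_1=H_0+G^*JG.
\label{a1}
\end{equation}
Here $G:\calH\to\calK$ and $J=J^*:\calK\to\calK$ are bounded, and all Hilbert spaces are separable. The first task of scattering theory is to decide whether the wave operators
$$
W_\pm(H_1,H_0)=\slim_{t\to\pm\infty}e^{itH_1}e^{-itH_0}P^{\ac}_{H_0}
$$
exist and are complete, i.e.\ have range $\Ran P^{\ac}_{H_1}$. We write $P^{\ac}$ for the projection onto the absolutely continuous (a.c.) subspace.

The answer is positive if $H_1-H_0$ is of trace class \cite{Kato1,Ros}. It is also positive if $G$ is smooth with respect to both operators \cite{Kato2}, which means that $\norm{GE_{H_j}(\delta)G^*}\leq C\abs{\delta}$ for $j=0,1$ and all intervals $\delta$. The next theorem lies between these two results. In it $\norm{\cdot}_p$ is the norm of the Schatten class $\Sch_p$, and $\nu$ is, as everywhere below, a non-negative measure that is finite on bounded sets.

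\begin{theorem}[Pushnitski--Volberg {\cite[Theorem 1.6]{PV}}]\label{thm.PV}
Let $p<\infty$. If $\norm{GE_{H_0}(\delta)G^*}_p\leq\nu(\delta)$ for all bounded intervals $\delta$, then $W_\pm(H_1,H_0)$ exist and are complete.
\end{theorem}

(In \cite{PV} the measure is called $\sigma$-finite; the proof there works on intervals of finite measure.) Hypotheses of this kind, with $\nu$ the Lebesgue measure, were later studied for a different purpose by Frank and Pushnitski \cite{FP}. We are not aware of any extension of Theorem~\ref{thm.PV} beyond the Schatten scale, or of a counterexample for the ideal $\Sch_\infty$ of compact operators.

Kuroda \cite{Ku} showed that the trace class theorem holds in no larger ideal. Our aim is to find in the same sense the exact range of validity of Theorem~\ref{thm.PV}.

\subsection{Main results}

Let $\Phi$ be a symmetric norming function \cite[Chapter III]{GK1}. This is a norm on finitely supported sequences, invariant under permutations and changes of signs, with $\Phi(1,0,\dots)=1$. The ideal $\Sch_\Phi$ consists of the compact operators $A$ whose singular values satisfy
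$$
\norm{A}_\Phi:=\sup_n\Phi(s_1(A),\dots,s_n(A))<\infty.
$$
We call $\Sch_\Phi$ a \emph{scattering ideal} if, for all $H_0$, $G$, $J$ and $\nu$, the condition
\begin{equation}
GE_{H_0}(\delta)G^*\in\Sch_\Phi,\qquad \norm{GE_{H_0}(\delta)G^*}_\Phi\leq\nu(\delta)
\label{a2}
\end{equation}
for all bounded intervals $\delta$ implies that $W_\pm(H_1,H_0)$ exist and are complete.

Let $\calM_d$ be the space of Hermitian $d\times d$ matrices. For $F\in L^2(\bbT;\calM_d)$ let $\wt F$ be the conjugate function, taken entrywise. Define $h(\Phi)\in(0,\infty]$ as the best constant, independent of $d$, in
$$
\int_\bbT\norm{\wt F}^2\leq h(\Phi)^2\int_\bbT\norm{F}_\Phi^2 .
$$
The norm on the left is the operator norm. Thus finiteness of $h(\Phi)$ is a weaker requirement than the UMD property used in \cite{PV}.

\begin{theorem}\label{thm.main}
$\Sch_\Phi$ is a scattering ideal if and only if $h(\Phi)<\infty$. More precisely:
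\begin{enumerate}[\rm (i)]
\item If $h(\Phi)<\infty$ and \eqref{a2} holds for all bounded intervals, then $W_\pm(H_1,H_0)$ exist and are complete.
\item Let $h(\Phi)=\infty$, and let $H_0$ be multiplication by $x$ in $L^2((-1,1);\ell^2)$. For every $\eps>0$ there is a compact operator $G$ such that
$$
\norm{GE_{H_0}(\delta)G^*}_\Phi\leq\eps\abs{\delta}\quad\text{for all intervals }\delta,
$$
and $H_1=H_0+G^*G$ has no a.c.\ spectrum. In particular, $W_\pm(H_1,H_0)$ do not exist.
\end{enumerate}
\end{theorem}

For the classical families of ideals we can decide whether $h(\Phi)$ is finite. Let $1=\sigma_1\geq\sigma_2\geq\dots\geq0$ and $\Sigma(N)=\sigma_1+\dots+\sigma_N$. The Marcinkiewicz and Lorentz norms are, respectively,
$$
\norm{A}_{M_\sigma}=\sup_N\frac1{\Sigma(N)}\sum_{n\leq N}s_n(A),
\qquad
\norm{A}_{\Lambda_\sigma}=\sum_n\sigma_ns_n(A).
$$
The Lorentz ideal with $\sigma_n=1/n$ is the Matsaev ideal $\Sch_\omega$.

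\begin{theorem}\label{thm.explicit}
\begin{enumerate}[\rm (i)]
\item If $h(\Phi)<\infty$, then $\Sch_\Phi\subset\Sch_\omega$.
\item $h(M_\sigma)<\infty$ if and only if $\sum_n\sigma_n/n<\infty$.
\item $h(\Lambda_\sigma)<\infty$ if and only if, for some $C>0$,
\begin{equation}
\sum_{k\geq1}e^{-Cw_k}<\infty,\qquad\text{where } w_k=2^{-k}\,\Sigma\bigl(2^{2^k}\bigr).
\label{a3}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cr.suff}
Suppose that the operators $GE_{H_0}(\delta)G^*$ are compact, with singular values $s_n(\delta)$. Each of the following conditions, imposed for all bounded intervals $\delta$, implies that $W_\pm(H_1,H_0)$ exist and are complete:
\begin{gather}
s_n(\delta)\leq\sigma_n\nu(\delta)\ \text{ for all }n,\quad\text{where }\sum_n\frac{\sigma_n}{n}<\infty;
\label{a4}\\
\sum_n\frac{\log\log\log(n+16)}{n}\,s_n(\delta)\leq\nu(\delta).
\label{a5}
\end{gather}
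\end{corollary}

Theorem~\ref{thm.PV} is contained in the case $\sigma_n=n^{-1/p}$ of \eqref{a4}. Both conditions are sharp. In \eqref{a4} one may take $\sigma_n\asymp(\log n)^{-1}(\log\log n)^{-\gamma}$ exactly when $\gamma>1$, since for these sequences $\norm{A}_{M_\sigma}\asymp\sup_n s_n(A)/\sigma_n$. Condition \eqref{a5} corresponds to $w_k\asymp\log k$, while for any weight $\sigma_n=o(n^{-1}\log\log\log n)$ we have $w_k=o(\log k)$ and \eqref{a3} fails.

\begin{corollary}\label{cr.union}
Neither $\Sch_\infty$ nor $\Sch_\omega$ is a scattering ideal. The union of all scattering ideals is $\Sch_\omega$, and so there is no largest scattering ideal.
\end{corollary}

\begin{proof}
Part (i) of Theorem~\ref{thm.explicit} excludes $\Sch_\infty$ and places the union inside $\Sch_\omega$. For $\Sch_\omega$ the sequence $w_k$ is bounded. Every non-zero $A\in\Sch_\omega$ belongs to the Marcinkiewicz ideal with $\sigma_n=s_n(A)/s_1(A)$, which is a scattering ideal. A largest scattering ideal would therefore be $\Sch_\omega$, with an equivalent norm by the closed graph theorem.
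\end{proof}

Thus Theorem~\ref{thm.PV} is false for $p=\infty$. Also, smoothness with respect to $H_1$ cannot be dropped from Kato's theorem, even if $G$ is compact and its $H_0$-smoothness constant is arbitrarily small.

\begin{remark}
(a) An operator with purely singular spectrum becomes pure point after a suitable trace class perturbation \cite{CP}. Adding such a perturbation preserves \eqref{a2}, with a finite measure added to $\nu$. So if $h(\Phi)=\infty$, then \eqref{a2} is compatible with $H_0$ being purely a.c.\ and $H_1$ pure point.

(b) Let $\Phi$ be the Orlicz norm defined by a strictly increasing convex function $\psi$ with $\psi(0)=0$, $\psi(1)=1$. On its unit ball $s_n\leq\psi^{-1}(1/n)$, and the sequence $\psi^{-1}(1/n^2)$ has finite norm. Hence $\Sch_\Phi$ is a scattering ideal if and only if $\sum_n\psi^{-1}(1/n)/n<\infty$. For an arbitrary $\Phi$ we do not have a series test for the finiteness of $h(\Phi)$.
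\end{remark}

The appearance of $\Sch_\omega$ has precedents. It is the optimal ideal for triangular truncation into the bounded operators \cite{Ma,GK2}. Its dual occurs in Naboko's study \cite{Na} of boundary values of trace class valued functions with positive imaginary part. Also, the UMD constant of $n\times n$ matrices with the trace norm is of order $\log n$ \cite{Ra}. These facts suggest $\Sch_\omega$ as the endpoint for Theorem~\ref{thm.PV}, but by Lemma~\ref{lma.lorentz} the constant $h$ is infinite for this ideal.

\subsection{Method of proof}

Put $R_j(z)=(H_j-z)^{-1}$ and $B_j(z)=GR_j(z)G^*$. For Theorem~\ref{thm.main}(i) we keep the scheme of \cite{PV}: a maximal estimate gives boundary values of $B_0$, and Privalov's uniqueness theorem gives those of $B_1$. Two of the tools used there are no longer available, namely reflexivity and regularised determinants. The first is replaced by Lemma~\ref{lma.compact}, which says that if conjugate functions are bounded, then they are automatically compact. The second is replaced by a finite rank reduction. This is done in Section~\ref{sec.c}.

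The counterexample is built in Section~\ref{sec.d}. If $h(\Phi)=\infty$, a stopping argument produces a small positive matrix function whose conjugate has the eigenvalue $1$ at most points. This resonance lets a small perturbation change the a.c.\ spectral density of a given vector by an amount of order one. We tune the perturbation so that the density nearly vanishes, and then iterate.

Section~\ref{sec.b} contains the estimates for matrix valued functions. It relies on Bourgain's transference to tori \cite{Bo}, and on the good-$\lambda$ method of Burkholder and Gundy \cite{BG} applied to Brownian motion, as in \cite{BGS}.

\subsection{Local version}

For an open interval $\Delta$, the local wave operators $W_\pm(H_1,H_0;\Delta)$ and their completeness are defined by replacing $P^{\ac}_{H_j}$ with $E_{H_j}(\Delta)P^{\ac}_{H_j}$.

\begin{theorem}\label{thm.local}
Let $h(\Phi)<\infty$, let $\Delta$ be a bounded open interval, and let $GR_0(z)$ be compact for non-real $z$. If \eqref{a2} holds for all intervals $\delta\subset\Delta$, then $W_\pm(H_1,H_0;\Delta)$ exist and are complete.
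\end{theorem}

\section{Conjugates of matrix valued functions}\label{sec.b}

\subsection{Definitions and background}

Matrices are regarded as operators in $\ell^2$, and $\Pi_n$ is the projection onto the span of the first $n$ basis vectors $e_1,\dots,e_n$. For a vector $a$, we write $aa^*=(\cdot,a)a$. The indicator of a set $Z$ is $\chi_Z$. We use $\bbP$ and $\bbE$ for probability and expectation, in particular for the normalised Lebesgue measure on $\bbT^q$, where $\bbT=\bbR/2\pi\mathbb Z$ is identified with the unit circle.

For two norming functions, let $h(\Phi,\Psi)$ be the best constant, independent of $d$, in
\begin{equation}
\bbE\norm{\wt F}_\Psi^2\leq h(\Phi,\Psi)^2\,\bbE\norm{F}_\Phi^2,\qquad F\in L^2(\bbT;\calM_d).
\label{b1}
\end{equation}
Let $\Phi^*$ be the dual norming function, and let the symbols $1$ and $\infty$ stand for the trace and operator norms. Since conjugation is skew-symmetric,
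\begin{equation}
h(\Phi)=h(\Phi,\infty)=h(1,\Phi^*).
\label{b2}
\end{equation}
The functions $M_\sigma$ and $\Lambda_\sigma$ are dual to each other \cite[Chapter III]{GK1}.

On $\bbT^q$ we define $F\mapsto\wt F$ as follows. Constants are sent to zero, and $e^{in\cdot\theta}$ is multiplied by $-i\sign n_j$, where $n_j$ is the \emph{last} non-zero entry of $n$. If all the variables of $f$ precede all the variables of $g$, then for any bilinear product
\begin{equation}
(fg)^\sim=\wt f\;\bbE g+f\,\wt g.
\label{b3}
\end{equation}
Both parts of the next proposition are known; see \cite{Bo} for the first and \cite{GK2,Ra} for estimates like the second.

\begin{proposition}\label{prp.known}
\begin{enumerate}[\rm (i)]
\item The estimate \eqref{b1} holds on $\bbT^q$ with the same constant.
\item Let $p=2^k$, $k\geq1$, and $p'=p/(p-1)$. Then the norm of conjugation on Hermitian matrix functions in $L^{p'}(\bbT;\Sch_{p'})$ is at most $p$.
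\end{enumerate}
\end{proposition}

\begin{proof}
(i) It suffices to consider a trigonometric polynomial $F$. Take $m\in\bbN^q$ with rapidly increasing entries. Then the conjugate of $t\mapsto F(\theta+tm)$ is $t\mapsto\wt F(\theta+tm)$. Apply \eqref{b1} and integrate over $\theta$.

(ii) Fix $d$ and let $c_p$ be the norm in $L^p(\bbT;\Sch_p)$. Squaring the analytic function $F+i\wt F$ gives Cotlar's identity $\wt F^2=F^2-(\bbE F)^2+(F\wt F+\wt FF)^\sim$. Hence $c_{2p}^2\leq2+2c_pc_{2p}$. Since $c_2=1$, induction gives $c_p\leq p-1$. Now pass to the adjoint.
\end{proof}

\subsection{Stopping time estimates}

Let $b_t$ be planar Brownian motion started at $0$ and run until it leaves the unit disk $\bbD$. For a harmonic function $u:\bbD\to\calM_d$, put $u^*_\Phi=\sup_t\norm{u(b_t)}_\Phi$, and let $\wt u$ be the harmonic conjugate with $\wt u(0)=0$. Let $K(\Phi,\Psi)\in(0,\infty]$ be the least $K$ such that, for all $d$,
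\begin{equation}
\sup_\bbD\norm{u}_\Phi\leq1\quad\Longrightarrow\quad\bbP(\wt u^*_\Psi>K)\leq\tfrac18 .
\label{b4}
\end{equation}

\begin{lemma}\label{lma.stop}
Let $K=K(\Phi,\Psi)$. Then
\begin{equation}
\tfrac16\,h(\Phi,\Psi)\leq K\leq8\sup\{\bbE\norm{\wt F}_\Psi:\ \norm{F}_\Phi\leq1\text{ a.e.}\}\leq 8\,h(\Phi,\Psi).
\label{b5}
\end{equation}
If $K<\infty$, then every bounded harmonic $u:\bbD\to\calM_d$ satisfies
\begin{gather}
\bbE(\wt u^*_\Psi)^r\leq8K^r\,\bbE(u^*_\Phi)^r,\qquad 0<r\leq2,
\label{b6}\\
\bbP(\wt u^*_\Psi\geq2jK)\leq8^{-j},\qquad j\in\bbN,\quad\text{if }\sup_\bbD\norm{u}_\Phi\leq1.
\label{b7}
\end{gather}
\end{lemma}

\begin{proof}
1. The second inequality in \eqref{b5} is Doob's weak type estimate for the submartingale $\norm{\wt u(b_t)}_\Psi$, and the third is obvious. For the remaining claims we may assume $K<\infty$.

2. We claim that for $\lambda,a>0$,
\begin{equation}
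\bbP(\wt u^*_\Psi>\lambda+Ka,\ u^*_\Phi<a)\leq\tfrac18\,\bbP(\wt u^*_\Psi\geq\lambda).
\label{b8}
\end{equation}
Stop the path at the first point $w$ where $\norm{\wt u}_\Psi=\lambda$. On the event on the left, the rest of the path stays in the component $\Omega$ of $\{\norm{u}_\Phi<a\}$ containing $w$, and $\norm{\wt u-\wt u(w)}_\Psi$ exceeds $Ka$ somewhere on it. As $\norm{u}_\Phi$ is subharmonic, $\Omega$ is simply connected by the maximum principle. Let $\varphi:\bbD\to\Omega$ be conformal, $\varphi(0)=w$, and apply \eqref{b4} to $a^{-1}u\circ\varphi$. The strong Markov property and conformal invariance of Brownian motion give \eqref{b8}.

3. Iterating \eqref{b8} with $a=3/2$ gives \eqref{b7}. Taking $a=\lambda/K$ and integrating against $r\lambda^{r-1}d\lambda$ gives
$$
2^{-r}\,\bbE(\wt u^*_\Psi)^r\leq\tfrac18\,\bbE(\wt u^*_\Psi)^r+K^r\,\bbE(u^*_\Phi)^r .
$$
All terms are finite, because $\wt u$ is the Poisson integral of an $L^2$ function. This proves \eqref{b6}. The case $r=2$ and Doob's $L^2$ inequality yield $h(\Phi,\Psi)\leq2\sqrt8K\leq6K$.
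\end{proof}

\subsection{Upper bounds for $h(\Phi)$}

Put $N_k=2^{2^k}$, and let $\norm{A}_{(N)}=\sum_{n\leq N}s_n(A)$ be the Ky Fan norm.

\begin{lemma}\label{lma.upper}
If $\sum_n\sigma_n/n<\infty$, then $h(M_\sigma)<\infty$. If \eqref{a3} holds, then $h(\Lambda_\sigma)<\infty$.
\end{lemma}

\begin{proof}
1. By \eqref{b2} and \eqref{b5}, it suffices to bound $\bbE\norm{\wt F}_{\Phi^*}$ uniformly over $F$ with $\norm{F}_1\leq1$. Put $\beta_k=2^{-k}\norm{\wt F}_{(N_k)}$. For $p=2^k$, H\"older's inequality gives $\norm{A}_{(N_k)}\leq2\norm{A}_{p'}$, and so $\bbE\beta_k\leq2$ by Proposition~\ref{prp.known}(ii). Apply Lemma~\ref{lma.stop} to the trace norm and the Ky Fan norm. We get $K\leq16\cdot2^k$ from \eqref{b5}, and then, from \eqref{b7},
\begin{equation}
\bbP(\beta_k\geq t)\leq8e^{-t/16},\qquad t>0.
\label{b9}
\end{equation}

2. For $\Phi=M_\sigma$ we have
$$
\norm{\wt F}_{\Lambda_\sigma}\leq2\beta_1+\sum_{k\geq1}\sigma_{N_k}2^{k+1}\beta_{k+1}.
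$$
Take expectations and use $2^k\sigma_{N_k}\leq C\sum_{N_{k-1}<n\leq N_k}\sigma_n/n$.

3. For $\Phi=\Lambda_\sigma$ we have $\norm{\wt F}_{M_\sigma}\leq2\beta_1+2\sup_{k\geq1}\beta_{k+1}/w_k$. By \eqref{b9}, the supremum exceeds $t$ with probability at most $8\sum_ke^{-tw_k/16}$. Under \eqref{a3} we have $\inf_kw_k>0$, so this sum decays exponentially for large $t$.
\end{proof}

\subsection{Lower bounds for $h(\Phi)$}

Define $P,Q:\bbT\to\calM_n$ by
$$
P(\theta)_{ab}=\frac{e^{i(a-b)\theta}}{n},\qquad
Q(\theta)_{ab}=\frac{e^{i(a-b)\theta}}{\pi i(a-b)}\quad(a\neq b),\qquad Q(\theta)_{aa}=0.
$$
Then $P(\theta)$ is a rank one projection, $\bbE P=I/n$, and $\norm{Q(\theta)}\leq1$ by Hilbert's inequality. Since $\wt P_{ab}=-i\sign(a-b)P_{ab}$, we have for every $\theta$
\begin{equation}
\Tr Q=\Tr(PQ)=0,\qquad
\Tr(\wt PQ)=\frac1{\pi n}\sum_{a\neq b}\frac1{\abs{a-b}}=\frac2\pi\sum_{j=2}^n\frac1j=:\gamma(n).
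\label{b10}
\end{equation}

\begin{lemma}\label{lma.matsaev}
For every compact $A$, one has $\sum_js_j(A)/j\leq4h(\Phi)\norm{A}_\Phi$.
\end{lemma}

\begin{proof}
The matrix $(\sign(a-b))$ is skew-circulant, with eigenvalues $(1+\zeta)/(1-\zeta)$, $\zeta^n=-1$. So the eigenvalues of $\wt P(\theta)$ are $\frac1n\cot\frac{(2j-1)\pi}{2n}$, $1\leq j\leq n$. For $j\leq m=n/4$ they are at least $1/(4j)$. By \eqref{b2}, $\Phi^*(1,\frac12,\dots,\frac1m)\leq4h(\Phi)$ for all $m$, which is the claim in dual form.
\end{proof}

The next lemma shows that the exponential tails in \eqref{b9} do occur, and that they can occur independently for different $k$.

\begin{lemma}\label{lma.lorentz}
If the series in \eqref{a3} diverges for every $C$, then $h(\Lambda_\sigma)=\infty$.
\end{lemma}

\begin{proof}
1. Fix $k\geq3$ and let $n=n_k=2^{2^{k-2}}$. Take variables $\theta_1,\tau_1,\dots,\theta_{n-1},\tau_{n-1},\theta_n$ in $\bbT$, in this order, and let $\chi$ be the indicator of a half-circle. Let $\iota$ be the first index $i$ with $\chi(\tau_i)=1$, and put $\iota=n$ if there is none. In $\bbC^n\otimes\bbC^n$ define
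$$
g_k=e_\iota e_\iota^*\otimes P(\theta_\iota),\qquad
Q_k=\sum_{i<\iota}e_ie_i^*\otimes Q(\theta_i),
$$
and put $\xi_k=\iota-1$. Then
\begin{equation}
\Tr(g_kQ_k)=0,\qquad\Tr((\bbE g_k)Q_k)=0,\qquad\Tr(\wt g_kQ_k)=\tfrac12\gamma(n_k)\xi_k.
\label{b11}
\end{equation}
The first identity holds because $g_k$ and $Q_k$ occupy different diagonal blocks. The second holds because the blocks of $\bbE g_k$ are scalar. For the third, let $i<n$. The $i$-th block of $g_k$ is $f_i\,P(\theta_i)\chi(\tau_i)$, where $f_i=\chi_{\{\iota\geq i\}}$ depends only on $\tau_1,\dots,\tau_{i-1}$. By \eqref{b3}, its conjugate is
$$
\tfrac1{2n}\wt f_i\,I+\tfrac12f_i\,\wt P(\theta_i)+f_i\,P(\theta_i)\wt\chi(\tau_i).
$$
By \eqref{b10}, the trace of this matrix against $Q(\theta_i)$ is $\frac12\gamma(n)f_i$. Now sum over $i<\iota$.

2. Use a separate group of variables for each $k=m,m-1,\dots,3$, the groups being listed in this order. Put
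$$
g=g_m\otimes\dots\otimes g_3,\qquad
T_k=g_m\otimes\dots\otimes g_{k+1}\otimes Q_k\otimes I\otimes\dots\otimes I .
$$
Then $\norm{g}_1=1$, $\norm{T_k}\leq1$ and $\rank T_k\leq n_k^2\cdots n_3^2\leq N_k$. Hence $\norm{T_k}_{\Lambda_\sigma}\leq2^kw_k$. By \eqref{b3},
$$
\wt g=\sum_j g_m\otimes\dots\otimes g_{j+1}\otimes\wt g_j\otimes\bbE g_{j-1}\otimes\dots\otimes\bbE g_3 .
$$
By \eqref{b11}, only the term $j=k$ contributes to $\Tr(\wt gT_k)$, and this trace equals $\frac12\gamma(n_k)\xi_k$. Since $\gamma(n_k)\asymp2^k$, we obtain, with an absolute constant $c>0$,
$$
\norm{\wt g}_{M_\sigma}\geq c\max_{3\leq k\leq m}\xi_k/w_k .
$$

3. By \eqref{b2} and Proposition~\ref{prp.known}(i), it follows that $h(\Lambda_\sigma)\geq c\,\bbE\sup_{k\geq3}\xi_k/w_k$. The variables $\xi_k$ are independent, and $\bbP(\xi_k\geq t)\geq2^{-t-1}-2^{-n_k}$ for $t>0$. So the hypothesis gives $\sum_k\bbP(\xi_k\geq Cw_k)=\infty$ for every $C$. By the Borel--Cantelli lemma, the supremum is almost surely infinite.
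\end{proof}

\section{Boundary values of compact operator valued functions}\label{sec.c}

In this section $h=h(\Phi)<\infty$. We call an operator valued function $F$ \emph{normalised} if it is measurable and its values are self-adjoint elements of $\Sch_\Phi$ with $\norm{F}_\Phi\leq1$. Weak measurability and measurability in $\Sch_\infty$ coincide, because $\Sch_\infty$ is separable.

\subsection{Compactness of conjugate functions}

For a normalised $F$ on $\bbT$, define $\wt F$ entrywise. Applying the definition of $h$ to $\Pi_nF\Pi_n$ and letting $n\to\infty$, we see that $\wt F(\theta)$ is a bounded operator for a.e.\ $\theta$ and
\begin{equation}
\bbE\norm{\wt F}^2\leq h^2\,\bbE\norm{F}_\Phi^2.
\label{c1}
\end{equation}

\begin{lemma}\label{lma.compact}
If $F$ is normalised, then $\wt F(\theta)$ is compact for a.e.\ $\theta$.
\end{lemma}

If finite rank operators are dense in $\Sch_\Phi$, this follows at once from \eqref{c1} applied to $F-\Pi_nF\Pi_n$. In general we show that any essential spectrum of $\wt F$ could be added to itself repeatedly, while the $\Phi$-norm stays bounded.

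\begin{proof}
1. Suppose the claim is false. After changing the sign of $F$ if necessary, there are $c>0$ and a set $Z$ of positive measure on which the essential spectrum of $\wt F$ meets $(c,\infty)$.

Put $F_\eps=F\chi_{[-\eps,\eps]}(F)$. By Lemma~\ref{lma.matsaev}, the rank of $F-F_\eps$ is bounded for each $\eps>0$. So the conjugate of $F-F_\eps$ is Hilbert--Schmidt a.e.

Let $\calD$ be the class of self-adjoint finite rank operators $A$ for which there is $\eps>0$ such that
$$
\norm{A\oplus F_\eps(\theta)}_\Phi<2\quad\text{on a subset of $Z$ of positive measure.}
$$
This class is unitarily invariant and contains $0$, and $\norm{A}_\Phi<2$ for $A\in\calD$.

2. \emph{Claim.} Let $A\in\calD$, $d\in\bbN$ and $\eta>0$. Then there are $m$ and a simple function $X:\bbT\to\calM_m$ such that
\begin{enumerate}[(a)]
\item $\bbE X=0$ and $\norm{X}\leq\eta$;
\item $\wt X$ has at least $d$ eigenvalues greater than $c/2$, outside a set of measure less than $\eta$;
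\item $A+VX(\theta)V^*\in\calD$ for all $\theta$ and all isometries $V:\bbC^m\to\ell^2$.
\end{enumerate}

Choose $\beta>0$ and $Z_0\subset Z$ of positive measure such that $\norm{A\oplus F_\eps}_\Phi\leq2-\beta$ on $Z_0$ for all small $\eps$. Fix such an $\eps$ with $2\eps\leq\eta$ and $\eps(1+4\rank A)<\beta$. By the Lebesgue density theorem, there is an arc $\Gamma$ of angular length $\pi/M$, $M\in\bbN$, with
$$
(1+4h^2/c^2)\,\bbP(\Gamma\setminus Z_0)<\eta\,\bbP(\Gamma).
$$
For a function $f$, let $f^\#$ be the function on $\bbT$ which equals $f$ on $\Gamma$ and is odd about both endpoints of $\Gamma$. It has mean zero, and its conjugate is even about both endpoints.

Put $S=(\chi_{Z_0}F_\eps)^\#$. The function $S-F_\eps+\chi_{\Gamma\setminus Z_0}F_\eps$ vanishes on $\Gamma$. Inside $\Gamma$ its conjugate is a norm convergent integral, and so is compact. Therefore on $\Gamma$
$$
\wt S=\wt F-(\chi_{\Gamma\setminus Z_0}F_\eps)^\sim+\text{a compact operator}.
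$$
By \eqref{c1}, Chebyshev's inequality and symmetry, the essential spectrum of $\wt S$ meets $(c/2,\infty)$ outside a subset of $\bbT$ of measure less than $\eta$. Hence $\Pi_nS\Pi_n$ has property (b) for some $n$. This property is open in $L^2(\bbT;\calM_n)$, and it passes from $\Pi_nX\Pi_n$ to $X$.

Let $0<\eps'<\eps$. There is a simple matrix valued function $X_0$ and a set $Z_1\subset\Gamma\cap Z_0$ such that
$$
\norm{X_0-(F_\eps-F_{\eps'})}_1\leq\eps'\ \text{ on }Z_1,\qquad X_0=0\ \text{ off }Z_1,\qquad \bbP((\Gamma\cap Z_0)\setminus Z_1)<\eps'.
$$
We may assume that each value of $X_0$ is taken on a set of positive measure. Put $X=X_0^\#$. Then (a) holds, and (b) holds if $\eps'$ is small enough.

To check (c), let $A'\neq0$ be a value of $X_0$, put $B=\pm VA'V^*$, and let $\Pi$ be the projection onto $\ker A$. Then $\norm{B-\Pi B\Pi}_1\leq2\norm{B}\rank A\leq4\eps\rank A$, and $A+\Pi B\Pi$ is an orthogonal sum. So for all $\theta$ with $X_0(\theta)=A'$,
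\begin{align*}
\norm{(A+B)\oplus F_{\eps'}(\theta)}_\Phi
&\leq\norm{A\oplus A'\oplus F_{\eps'}(\theta)}_\Phi+4\eps\rank A\\
&\leq\norm{A\oplus F_\eps(\theta)}_\Phi+\eps'+4\eps\rank A<2.
\end{align*}
This proves the claim.

3. Let $Y:\bbT^q\to\calM_d$ be a simple function of mean zero. Suppose it takes values $A_1,\dots,A_L\in\calD$ on sets $E_1,\dots,E_L$. We construct a function $Y'$ of the same kind whose conjugate has a larger top eigenvalue.

Put $d_{L+1}=d$. For $l=L,L-1,\dots,1$, apply the claim to $A_l$, $d_{l+1}$ and $\eta$, and call the result $X_l:\bbT\to\calM_{d_l}$. By (b), there are simple functions $U_l$ on $\bbT$, whose values are isometries $\bbC^{d_{l+1}}\to\bbC^{d_l}$, such that $U_l^*\wt X_lU_l\geq\frac c2I$ outside a set of measure less than $\eta$. Put $V_1=I$ and $V_{l+1}=V_lU_l(\theta_l)$. For $y\in\bbT^q$ define
$$
Y'(\theta_1,\dots,\theta_L,y)=\sum_{l=1}^LV_lX_l(\theta_l)V_l^*\,\chi_{E_l}(y)+V_{L+1}Y(y)V_{L+1}^* .
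$$
This is a simple function of mean zero, and by (c) its values lie in $\calD$. By \eqref{b3} and the vanishing of the means,
$$
\wt{Y'}=\sum_l\bbP(E_l)\,V_l\wt X_lV_l^*+\sum_lV_lX_lV_l^*\,\wt{\chi_{E_l}}+V_{L+1}\wt YV_{L+1}^* .
$$
Each $V_l^*V_{L+1}$ is $U_l$ times an isometry. So outside a set of measure $L\eta$,
$$
V_{L+1}^*\wt{Y'}V_{L+1}\geq\wt Y+\Bigl(\frac c2-\eta\sum_l\abs{\wt{\chi_{E_l}}}\Bigr)I .
$$
Taking $\eta$ small, we get $\lambda_{\max}(\wt{Y'})\geq\lambda_{\max}(\wt Y)+c/4$ outside a set of arbitrarily small measure.

4. Start with $Y=0$ and repeat step 3 $j$ times. The result is a function $Y$ with $\norm{Y}_\Phi<2$ and $\bbP(\norm{\wt Y}\geq jc/4)\geq1/2$. For large $j$ this contradicts Proposition~\ref{prp.known}(i).
\end{proof}

\subsection{Non-tangential limits of Cauchy transforms}

\begin{lemma}\label{lma.cauchy}
Let $\nu$ be a finite measure on $\bbR$ and let $F$ be normalised. Then $\int(t-z)^{-1}F(t)\,d\nu(t)$ has non-tangential limits in the operator norm at a.e.\ point of $\bbR$.
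\end{lemma}

\begin{proof}
1. With $\zeta=\frac{t-i}{t+i}$ and $w=\frac{z-i}{z+i}$, one has $\frac{1+t^2}{t-z}=t+i\frac{\zeta+w}{\zeta-w}$. So it suffices to consider
$$
W_m(w)=\int_\bbT\frac{\zeta+w}{\zeta-w}F(\zeta)\,dm(\zeta),\qquad w\in\bbD,
$$
where $m\geq0$ is a finite measure. Fix an aperture, and let $NW_m$ be the corresponding non-tangential maximal function of $\norm{W_m}$. We show that
\begin{equation}
\bbE(NW_m)^{1/2}\leq C\,m(\bbT)^{1/2},
\label{c2}
\end{equation}
where $C$ depends only on $h$ and the aperture.

By monotone convergence, we may replace $F$ by $\Pi_nF\Pi_n$. Write $W_m(rw)=u(w)+i\wt u(w)$ for $r<1$. The function $\norm{u}_\Phi$ is majorised by a positive harmonic function equal to $m(\bbT)$ at the origin. Hence $\bbP(u^*_\Phi>s)\leq m(\bbT)/s$, and $\bbE(u^*_\Phi)^{1/2}\leq2m(\bbT)^{1/2}$. Now \eqref{b6} gives $\bbE\norm{W_m(r\,\cdot)}^{1/2}\leq Cm(\bbT)^{1/2}$. The subharmonic function $\norm{W_m(r\,\cdot)}^{1/4}$ is majorised by the Poisson integral of its boundary values. The Hardy--Littlewood theorem in $L^2$ and the limit $r\to1$ give \eqref{c2}.

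2. Split $m=m_1+m_2+m_3$ into non-negative parts, where $m_1$ has a bounded density, $m_2$ is supported on a compact null set, and $m_3(\bbT)<\eps$. By Lemma~\ref{lma.compact} and \eqref{c1}, $W_{m_1}$ is the Poisson integral of an element of the Bochner space $L^2(\bbT;\Sch_\infty)$. So it has non-tangential limits in norm at the Lebesgue points of that element. The function $W_{m_2}$ is analytic across almost every point of $\bbT$. Thus the non-tangential oscillation of $W_m$ is at most $2NW_{m_3}$ a.e. Since $\eps$ is arbitrary, \eqref{c2} shows that it vanishes a.e.
\end{proof}

\subsection{Boundary values of the sandwiched resolvents}

For $\Sch_p$-valued functions, the next lemma is proved with regularised determinants in \cite[Section 1.8]{Ya} and \cite{PV}.

\begin{lemma}\label{lma.fredholm}
Let $M:\bbC_+\to\Sch_\infty$ be analytic, with $I+M(z)$ invertible for all $z$. Suppose that $M$ has non-tangential limits $M(\lambda)$ in norm for a.e.\ $\lambda$ in an interval $\Delta$. Then $I+M(\lambda)$ is invertible for a.e.\ $\lambda\in\Delta$.
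\end{lemma}

\begin{proof}
Suppose not. By separability of $\Sch_\infty$, there is a finite rank operator $T$ such that, on a set of positive measure, $I+M(\lambda)$ is not invertible and $\norm{M(\lambda)-T}<1/4$. By Egorov's theorem, for some $r>0$ this set contains a compact set $Z$ of positive measure and diameter less than $r$, such that $\norm{M(z)-T}<1/2$ in
$$
\Omega=\{x+iy:\ \dist(x,Z)<y<r\}.
$$
This is a Jordan domain with rectifiable boundary. In $\Omega$ we factorise
$$
I+M=(I+M-T)\bigl(I+(I+M-T)^{-1}T\bigr).
$$
The determinant of the second factor is analytic and has no zeros in $\Omega$. Its non-tangential limits vanish a.e.\ on $Z\subset\partial\Omega$. But by Privalov's uniqueness theorem \cite[Sections II\,C, III\,D]{Ko}, an analytic function in such a domain with zero non-tangential limits on a set of positive length vanishes identically.
\end{proof}

\begin{theorem}\label{thm.limits}
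Under the hypothesis of Theorem~\ref{thm.local}, $B_0(\lambda+i0)$ and $B_1(\lambda+i0)$ exist in the operator norm for a.e.\ $\lambda\in\Delta$.
\end{theorem}

\begin{proof}
On $\Delta$, the matrix entries of $GE_{H_0}(\cdot)G^*$ are measures dominated by $\nu$. Let $F(t)$ be the matrix of their densities. By \eqref{a2} and the differentiation theorem for measures, $\norm{\Pi_nF(t)\Pi_n}_\Phi\leq1$ for all $n$ and $\nu$-a.e.\ $t$. By Lemma~\ref{lma.matsaev}, $s_j(\Pi_nF(t)\Pi_n)\leq4h/\log j$ uniformly in $n$. So $F(t)$ is compact and $F$ is normalised. Now
$$
B_0(z)=\int_\Delta\frac{F(t)\,d\nu(t)}{t-z}+GR_0(z)E_{H_0}(\bbR\setminus\Delta)G^*,
$$
and the last term is analytic across $\Delta$. By Lemma~\ref{lma.cauchy}, $B_0$ has non-tangential limits in norm a.e.\ on $\Delta$.

The resolvent identity shows that $I+B_0(z)J$ has the inverse $I-B_1(z)J$, and that $B_1(z)=(I+B_0(z)J)^{-1}B_0(z)$. It remains to apply Lemma~\ref{lma.fredholm} to $M=B_0J$.
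\end{proof}

\section{Resonant perturbations of finite rank}\label{sec.d}

In this section $h(\Phi)=\infty$.

\subsection{Resonances on the circle}

\begin{lemma}\label{lma.resonance}
For every $\eps>0$ there are $d\in\bbN$, $c>0$ and a measurable $F:\bbT\to\calM_d$ such that $F\geq cI$, $\norm{F}_\Phi\leq\eps$, and $1$ is an eigenvalue of $\wt F(\theta)$ for all $\theta$ in a set $Z$ with $\bbP(Z)>1-\eps$.
\end{lemma}

\begin{proof}
1. Let $\eps'>0$. By \eqref{b5}, $K(\Phi,\infty)=\infty$. So there is a harmonic $u$ with $\norm{u}_\Phi\leq\eps'$ and $\bbP(\wt u^*_\infty>2)>1/8$. Let $u_\pm$ be the Poisson integrals of the positive and negative parts of its boundary values. Replacing $u_\pm(w)$ by $u_\pm(\overline w)$ replaces $\wt u_\pm(w)$ by $-\wt u_\pm(\overline w)$. Hence one of these four functions, which we again call $u$, satisfies
$$
u\geq0,\qquad\norm{u}_\Phi\leq\eps',\qquad\bbP\Bigl(\sup_t\lambda_{\max}(\wt u(b_t))>1\Bigr)>\tfrac1{32}.
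$$
Passing to $u(rw)$ with $r$ close to $1$, we may assume that $u$ is harmonic near $\overline\bbD$.

2. Let $\Omega$ be the component of $\{w\in\bbD:\lambda_{\max}(\wt u(w))<1\}$ containing $0$. It is simply connected, because $\lambda_{\max}(\wt u)$ is subharmonic. On $\partial\Omega\cap\bbD$ we have $\lambda_{\max}(\wt u)=1$, and by step 1 this set has harmonic measure greater than $1/32$ at the origin. Let $\varphi:\bbD\to\Omega$ be conformal with $\varphi(0)=0$, and let $F_0$ be the boundary function of $u\circ\varphi$. Then $F_0\geq0$, $\norm{F_0}_\Phi\leq\eps'$, and $\wt F_0=\wt u\circ\varphi$ has the eigenvalue $1$ on a set $Z_0$ with $\bbP(Z_0)>1/32$.

3. By averaging over rotations, there are $t_1,\dots,t_m$ such that the sets $Z_0+t_j$ cover $\bbT$ up to measure $(31/32)^m$. Choose $m$ so that this is less than $\eps$, and take $\eps'=\eps/(2m)$. Then $F(\theta)=\bigoplus_jF_0(\theta-t_j)+cI$ has the required properties for small $c>0$.
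\end{proof}

\subsection{Reducing the spectral density}

Let $H_0$ be multiplication by $x$ in $\calH=L^2((-1,1);\ell^2)$. Let $\calG$ be the class of operators $G:\calH\to\bbC^d$, $d\in\bbN$, of the form
$$
Gf=\int_{-1}^1G(x)f(x)\,dx,\qquad [G]:=\sup_x\norm{G(x)G(x)^*}_\Phi<\infty .
$$
For these operators $GE_{H_0}(\delta)G^*=\int_{\delta\cap(-1,1)} G(x)G(x)^*dx$, and so
\begin{equation}
\norm{GE_{H_0}(\delta)G^*}_\Phi\leq[G]\,\abs{\delta},\qquad\norm{G}^2\leq2[G].
\label{d1}
\end{equation}

For a bounded self-adjoint $A$ and $f\in\calH$, the density of the a.c.\ part of $(E_A(\cdot)f,f)$ is
\begin{equation}
D_{A,f}(x)=\lim_{y\to+0}\frac y\pi\norm{(A-x-iy)^{-1}f}^2\qquad\text{for a.e. }x.
\label{d2}
\end{equation}
We measure its size by
$$
\alpha(A,f)=\int_\bbR\min(1,D_{A,f}(x))\,dx .
$$
Clearly,
\begin{equation}
\alpha(A,f+g)\leq2\alpha(A,f)+2\norm{g}^2.
\label{d3}
\end{equation}
If $A-H_0$ has finite rank, then $D_{A,f}=0$ a.e.\ outside $(-1,1)$.

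For $A'=A+G^*G$ with $G\in\calG$, we write the resolvent identity as
\begin{equation}
(A'-z)^{-1}f=(A-z)^{-1}\bigl(f-G^*v(z)\bigr),\qquad v(z)=G(A'-z)^{-1}f.
\label{d4}
\end{equation}
The components of $v$ are Cauchy transforms of finite scalar measures, so $v(x+i0)$ exists a.e. Kolmogorov's weak type inequality for such transforms reads
\begin{equation}
\abs{\{x:\abs{((A'-x-i0)^{-1}f,g)}>s\}}\leq C\norm{f}\norm{g}/s,
\label{d5}
\end{equation}
with an absolute constant $C$. We call a family of functions \emph{bounded in measure} if the measure of the set where the norm exceeds $s$ tends to zero, uniformly over the family, as $s\to\infty$.

\begin{lemma}\label{lma.trap}
For every finite set $\calF\subset\calH$ and every $\eta>0$, there is $G\in\calG$ such that $[G]\leq\eta$ and $\alpha(H_0+G^*G,f)<\eta$ for all $f\in\calF$.
\end{lemma}

\begin{proof}
1. By \eqref{d3}, we may assume that only the first $n$ coordinates of each $f\in\calF$ are non-zero. Split $\ell^2$ into $n$ infinite dimensional coordinate subspaces, each containing one of $e_1,\dots,e_n$. We look for $G$ in the form of a corresponding direct sum. Both $[G]$ and $\alpha$ are subadditive under such sums. So it suffices to treat finitely many vectors of the form $f=\phi e_1$, with $\phi\in L^2(-1,1)$.

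2. We transfer the resonance to the interval. Let $\Hil\phi(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\phi(t)}{x-t}dt$. Recall that
$$
\int\frac{\phi(t)\,dt}{t-x-i0}=\pi i\,(\phi+i\Hil\phi)(x).
$$
By Plancherel's theorem, for $\phi\in L^2(\bbR)$,
\begin{equation}
\norm{\Hil(e^{iTx}\phi)+i\sign(T)e^{iTx}\phi}_{L^2}\to0,\qquad\abs{T}\to\infty.
\label{d6}
\end{equation}

Fix $b\in(0,1)$ with $1-b<\eta/4$, and take $F$, $Z$, $c$, $d$ from Lemma~\ref{lma.resonance} with $\eps=\eta(1-b)/4$. Put
$$
\rho(x)=\frac{\sqrt{(1-x^2)_+}-\sqrt{(b^2-x^2)_+}}{1-b}.
$$
Then $0\leq\rho\leq1/(1-b)$, and $\rho\geq1$ on $(-b,b)$. For every $r>0$, the Hilbert transform of $\sqrt{(r^2-x^2)_+}$ equals $x$ on $(-r,r)$. Hence $\Hil\rho=0$ on $(-b,b)$. For $N\in\bbN$ define
$$
F_N(x)=\rho(x)\,\bbE F+\chi_{(-b,b)}(x)\bigl(F(Nx)-\bbE F\bigr).
$$
Then $F_N\geq0$ and $\norm{F_N}_\Phi\leq\eta/4$ everywhere, and $F_N\geq cI$ on $(-b,b)$. Approximating $F$ in $L^2(\bbT)$ by trigonometric polynomials and using \eqref{d6}, we get
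\begin{equation}
\Hil F_N(x)-\wt F(Nx)\to0\quad\text{in }L^2(-b,b),\qquad N\to\infty.
\label{d7}
\end{equation}
The sets $Z_N=\{x\in(-b,b):Nx\in Z\}$ satisfy
\begin{equation}
\limsup_N\abs{(-1,1)\setminus Z_N}\leq2(1-b)+2\eps<\eta.
\label{d8}
\end{equation}

3. We define the perturbation. For $x\in Z_N$, choose measurably a unit vector $\psi(x)$ with $\wt F(Nx)\psi=\psi$, and put
$$
\kappa=(F_N\psi,\psi)^{1/2}\geq\sqrt c,\qquad a=F_N\psi/\kappa .
$$
Outside $Z_N$ put $a=0$. By the Cauchy--Schwarz inequality, $F_N-aa^*\geq0$. On $Z_N$ we have
\begin{equation}
(\psi,a)=\kappa,\qquad F_N\psi=aa^*\psi=\kappa a .
\label{d9}
\end{equation}
Let $G=G_N$ act on the first $1+d$ coordinates of $\ell^2$ by the matrix
$$
G(x)=\pi^{-1/2}\Bigl(\sqrt2\cos(Tx)\,a(x),\ \ \bigl(F_N(x)-a(x)a(x)^*\bigr)^{1/2}\Bigr),
$$
where $T=T(N)\geq1$ will be chosen below. Then
$$
\pi G(x)G(x)^*=F_N+\cos(2Tx)\,aa^*\leq2F_N,
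$$
and so $[G]\leq\eta$.

4. Apply \eqref{d4} with $A=H_0$ and $A'=H_1=H_0+G^*G$. Together with \eqref{d2}, it gives for a.e.\ $x\in(-1,1)$
\begin{equation}
D_{H_1,f}(x)=\norm{f(x)-G(x)^*v}^2,\qquad (I+B_0)v=GR_0f .
\label{d10}
\end{equation}
Here and below $v$, $B_j$ and $GR_0f$ are evaluated at $x+i0$. Write $o(1)$ for functions that tend to zero in measure on $(-b,b)$ as $N\to\infty$. If $T(N)$ grows fast enough, then \eqref{d6} and \eqref{d7} give
\begin{align*}
I+B_0&=I-\wt F(Nx)+iF_N+ie^{2iTx}aa^*+o(1),\\
GR_0f&=i\sqrt{2\pi}\,e^{iTx}\phi\,a+o(1)
\end{align*}
for each of our finitely many $f=\phi e_1$. By \eqref{d9}, on $Z_N$ we obtain
$$
(I+B_0)\psi=2i\kappa\,e^{iTx}\cos(Tx)\,a+o(1).
$$
Define on $Z_N$
$$
v_0=\frac{\sqrt{\pi/2}\;\phi}{\kappa\cos(Tx)}\,\psi .
$$
These functions are bounded in measure as $N$ varies. Hence $(I+B_0)v_0=GR_0f+o(1)$ on $Z_N$. Moreover, \eqref{d9} gives the exact identity $G(x)^*v_0=\phi e_1=f(x)$ on $Z_N$.

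The $d\times d$ matrices $(I+B_0)^{-1}=I-B_1$ are bounded in measure, by \eqref{d1} and \eqref{d5}. Therefore $v-v_0=o(1)$ on $Z_N$. By \eqref{d10}, $\chi_{Z_N}D_{H_1,f}\to0$ in measure. In view of \eqref{d8}, $\alpha(H_1,f)<\eta$ for large $N$.
\end{proof}

\begin{lemma}\label{lma.step}
Let $G_0\in\calG$. For every finite set $\calF\subset\calH$ and every $\eta>0$, there is $G\in\calG$ such that $[G]\leq\eta$ and $\alpha(H_0+G_0^*G_0+G^*G,f)<\eta$ for all $f\in\calF$.
\end{lemma}

\begin{proof}
Let $G_0$ map into $\bbC^d$, and put $g_j=G_0^*e_j$, $j\leq d$. By Lemma~\ref{lma.trap}, there are operators $A_n=H_0+G_n^*G_n$ with $[G_n]\to0$ such that $D_{A_n,f}\to0$ in measure for all $f\in\calF\cup\{g_1,\dots,g_d\}$. Put $A_n'=A_n+G_0^*G_0$. By \eqref{d2} and \eqref{d4},
$$
D_{A_n',f}^{1/2}\leq D_{A_n,f}^{1/2}+\sum_{j=1}^d\abs{((A_n'-x-i0)^{-1}f,g_j)}\,D_{A_n,g_j}^{1/2}.
$$
By \eqref{d5}, the right side tends to zero in measure on $(-1,1)$. Hence $\alpha(A_n',f)\to0$.
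\end{proof}

\section{Proof of the main results}\label{sec.e}

Theorem~\ref{thm.explicit} is the combination of Lemmas~\ref{lma.upper}, \ref{lma.matsaev} and \ref{lma.lorentz}. For the necessity in part (ii), apply Lemma~\ref{lma.matsaev} to the diagonal matrix with entries $\sigma_1,\dots,\sigma_n$.

For the positive results we need a criterion from stationary scattering theory. It is a special case of \cite[Proposition 4.1]{PV}, which is taken from \cite[Chapter 5]{Ya}.

\begin{proposition}\label{prp.stationary}
Let $H_1$ be given by \eqref{a1}, with $GR_0(z)$ compact. If $B_0(\lambda+i0)$ and $B_1(\lambda+i0)$ exist in the operator norm for a.e.\ $\lambda$ in an open interval $\Delta$, then $W_\pm(H_1,H_0;\Delta)$ exist and are complete.
\end{proposition}

Theorem~\ref{thm.limits} verifies this criterion, and so Theorem~\ref{thm.local} is proved.

\begin{proof}[Proof of Theorem~\ref{thm.main}(i)]
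By \eqref{a2}, $GE_{H_0}(\delta)$ is compact for bounded $\delta$. Hence $GR_0(z)$ is a norm limit of compact operators. Apply Theorem~\ref{thm.local} with $\Delta=(-n,n)$ and let $n\to\infty$.
\end{proof}

Corollary~\ref{cr.suff} follows on taking $\Phi=M_\sigma$, or $\Phi=\Lambda_\sigma$ with $\sigma_n\asymp n^{-1}\log\log\log(n+16)$.

The last proof is an iteration of Weyl--von Neumann type \cite{Ku}, combined with a semicontinuity argument similar to that of Simon \cite{Si}.

\begin{proof}[Proof of Theorem~\ref{thm.main}(ii)]
1. We have
$$
\alpha(A,f)=\inf_\varphi\Bigl\{\norm{f}^2-(\varphi(A)f,f)+\int_\bbR\varphi(x)\,dx\Bigr\},
$$
where $\varphi$ runs over continuous compactly supported functions with $0\leq\varphi\leq1$. Indeed, among Borel functions the infimum is attained at the indicator of the union of $\{D_{A,f}>1\}$ with a null set carrying the singular part of the spectral measure. This indicator can be approximated by continuous functions in $L^1$ of the sum of the spectral and Lebesgue measures. The formula shows that $A\mapsto\alpha(A,f)$ is upper semicontinuous in the operator norm.

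2. Let $\{f_i\}$ be a dense sequence in $\calH$, and put $\eps_1=\eps/2$. Suppose that $G_1,\dots,G_{k-1}\in\calG$ and $\eps_k$ have been chosen. Apply Lemma~\ref{lma.step}, taking for $G_0$ the column with entries $G_1,\dots,G_{k-1}$ (or $G_0=0$ if $k=1$). We obtain $G_k\in\calG$ with $[G_k]\leq\eps_k$ such that $A_k=H_0+\sum_{j\leq k}G_j^*G_j$ satisfies $\alpha(A_k,f_i)<1/k$ for $i\leq k$. By step 1, we can choose $0<\eps_{k+1}\leq\eps_k/2$ so that
\begin{equation}
\alpha(A,f_i)<1/k\qquad\text{whenever } i\leq k\text{ and }\norm{A-A_k}\leq4\eps_{k+1}.
\label{e1}
\end{equation}

3. Let $G$ be the column with entries $G_1,G_2,\dots$. By \eqref{d1}, the series $G^*G=\sum_jG_j^*G_j$ converges in norm, and so $G$ is compact. Also,
$$
\norm{GE_{H_0}(\delta)G^*}_\Phi=\norm{E_{H_0}(\delta)G^*GE_{H_0}(\delta)}_\Phi
\leq\sum_j\norm{G_jE_{H_0}(\delta)G_j^*}_\Phi\leq\eps\abs{\delta}.
$$
The operator $H_1=H_0+G^*G$ satisfies $\norm{H_1-A_k}\leq2\sum_{j>k}\eps_j\leq4\eps_{k+1}$ for all $k$. By \eqref{e1}, $\alpha(H_1,f_i)=0$ for all $i$, and hence $P^{\ac}_{H_1}=0$. A wave operator would map $\calH$ isometrically into $\Ran P^{\ac}_{H_1}$, so neither of $W_\pm(H_1,H_0)$ exists.
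\end{proof}

\end{document}
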